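\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Th{\Theta}\def\th{\theta}\def\z{\zeta}
\def\CH{\mathcal H}\def\CE{\mathcal E}\def\CL{\mathcal L}\def\CN{\mathcal N}
\def\CW{\mathcal W}\def\CO{\mathcal O}\def\CT{\mathcal T}
\def\Id{\mathrm{Id}}\def\rk{\operatorname{rk}}\def\tr{\operatorname{tr}}

\begin{document}

\title[Vector finite Hilbert transform with an arbitrary interaction matrix]{Inversion formula and the sharp bound on the kernel of the vector multi-interval finite Hilbert transform with an arbitrary interaction matrix}
\author{Claude}
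\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_1,\dots,I_n$ be disjoint intervals on $\R$, let $\CH_k$ be the finite Hilbert transform over $I_k$, and let $\Th=(\th_{jk})$ be a matrix with nonzero diagonal entries. We study the system $\sum_k\th_{jk}\CH_k\varphi_k=\psi_j$ on $I_j$, $j=1,\dots,n$, with no assumption of symmetry or positivity. We prove that its kernel in $L^2$ has dimension at most $\lfloor (n-1)^2/4\rfloor$, and that for every position of the intervals this value is attained by a real symmetric matrix. For three intervals we find all real symmetric matrices for which uniqueness can fail. We also solve the system by an explicit series over a Schottky group. The resulting inversion formula and range conditions hold for every $\Th$ outside the zero set of an explicit entire function, in particular for every positive semidefinite $\Th$.
\end{abstract}

\maketitle

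\section{Introduction}

Our point of departure is the classical theory of the finite Hilbert transform (FHT)
\[
\CH f(x)=\frac1\pi\int_\alpha^\beta\frac{f(y)\,dy}{y-x},\qquad x\in[\alpha,\beta],
\]
taken as a principal value. Put $R(z)=\sqrt{(z-\alpha)(z-\beta)}$, with $R(z)\sim z$ at infinity. Three facts summarize this theory, see \cite{Tr,OE}:
\begin{enumerate}
\item $\CH$ has no kernel in $L^2$.
\item If $\psi\in L^p$, $1<p<2$, and $m\in\C$, then exactly one $\varphi\in L^p$ satisfies $\CH\varphi=\psi$ and $\int\varphi=m$, namely
\begin{equation}\label{tricomi}
\varphi(x)=\frac1{\pi|R(x)|}\Big(m-\int_\alpha^\beta\frac{|R(y)|\psi(y)\,dy}{y-x}\Big).
\end{equation}
\item A function $\psi\in L^2$ belongs to $\CH L^2$ precisely when \eqref{tricomi} is square integrable for some $m$.
\end{enumerate}
\emph{We determine what becomes of these facts for a system of FHTs coupled by an arbitrary matrix.} The data are:
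\begin{itemize}
\item disjoint intervals $I_j=[\alpha_j,\beta_j]$, $j=1,\dots,n$, numbered from left to right, with union $I$;
\item a function $\psi$ on $I$, whose restriction to $I_j$ is written $\psi_j$;
\item a complex $n\times n$ interaction matrix $\Th=(\th_{jk})$.
\end{itemize}
Let $\CH_k$ be the FHT that integrates over $I_k$. The system is
\begin{equation}\label{main}
(\CH_\Th\varphi)_j:=\sum_{k=1}^n\th_{jk}\CH_k\varphi_k=\psi_j\quad\text{on }I_j,\qquad j=1,\dots,n.
\end{equation}
Until Section \ref{sec-other} we assume $\th_{jj}\ne0$, and we rescale so that $\th_{jj}=1$.

Katsevich, Bertola and Tovbis \cite{KBT} asked for the inversion formula, the range conditions and the uniqueness of solution for \eqref{main}. The system arises in discrete $\beta$-ensembles and lozenge tilings \cite{BGG1,BGG2}. For positive definite $\Th$ they proved injectivity and expressed the inverse through the solution of an $n\times n$ Riemann--Hilbert problem (RHP). They also treated the matrix with all entries equal to one. For other $\Th$ their formulas hold provided that a certain operator $\Id-\widehat K$ is invertible. Here $\widehat K$ is the compact operator that sends $\varphi$ to the unique $\nu\in L^2(I)$ for which $\CH_j\nu_j+\sum_{k\ne j}\th_{jk}\CH_k\varphi_k$ is constant on each $I_j$. More recently, Borot, Gorin and Guionnet \cite{BGG2} proved solvability of the associated vector RHP for positive semidefinite $\Th$ and constructed spectral curves from the orbits of a reflection group. Explicit solutions were available only for special matrices.

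Two spaces measure the failure of uniqueness:
\begin{align*}
\CN&=\{\varphi\in L^2(I):\ \CH_\Th\varphi=0\},\\
\CW&=\{\varphi\in L^2(I):\ \CH_\Th\varphi\text{ is constant on each }I_j\}=\ker(\Id-\widehat K).
\end{align*}
Our main result is that, \emph{for every $n$ and every position of the intervals,}
\begin{equation}\label{sharp}
\max_\Th\dim\CN=\Big\lfloor\frac{(n-1)^2}4\Big\rfloor,\qquad \max_\Th\dim\CW=\Big\lfloor\frac{n^2}4\Big\rfloor,
\end{equation}
\emph{and one real symmetric matrix attains both maxima} (Theorems \ref{th-upper} and \ref{th-lower}). So fact (1) holds for all $\Th$ when $n\le2$, and fails for some $\Th$ in every geometry when $n\ge3$. The adjoint of $\CH_\Th$ is $-\CH_{\Th^*}$, so the first number in \eqref{sharp} is also the largest codimension of the closure of the range.

We also extend facts (2) and (3). Theorems \ref{th-inv} and \ref{th-range} give the inversion formula and the range conditions whenever $\Id-\widehat K$ is invertible, and they express this invertibility as the nonvanishing of an explicit zeta function. No RHP remains to be solved. The only auxiliary object is the conformal map of $\bar\C\setminus I$ onto a circular domain, which does not depend on $\Th$. For positive semidefinite $\Th$ the formula is an absolutely convergent Poincar\'e series (Theorem \ref{th-psd}).

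Several of our tools are borrowed. The reflections attached to $\Th$ appear in \cite[Chapter 13]{BGG2}. Automorphic series with matrix coefficients go back to Poincar\'e \cite{Po}, and the convergence argument for real Schottky groups to Burnside \cite{Bu}. Such series have been applied to scalar and to special matrix problems in circular domains \cite{AS,MR}. The determinant that lets us sum them for every $\Th$ is Ruelle's \cite{Ru}. Bounding the splitting type of a bundle by means of a connection is an idea of Bolibruch \cite{AB}, and filtrations adapted to a connection are used in \cite{Si}. Our existence proof uses Dancer's analytic continuation method \cite{Da,BT}. Section \ref{sec-three} adapts Goldman's decomposition of projective structures \cite{Go}. Bogatyrev \cite{Bo} used projective structures for a different singular integral equation.

The paper is organized as follows. Section \ref{sec-rhp} rewrites \eqref{main} as an RHP with constant jumps. Section \ref{sec-inv} contains the inversion formula and the range conditions. The upper bounds in \eqref{sharp} are proved in Section \ref{sec-upper}, and the extremal matrices are constructed in Section \ref{sec-lower}. Zeros on the diagonal of $\Th$ are treated in Section \ref{sec-other}. In Section \ref{sec-three} we give an explicit example of non-uniqueness and, for $n=3$, list all real symmetric matrices for which it can occur. We do not obtain such a list for $n\ge4$.

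\section{Reduction of \eqref{main} to an RHP with constant jumps}\label{sec-rhp}

Let $e_1,\dots,e_n$ be the standard basis of $\C^n$. Put $R_j(z)=\sqrt{(z-\alpha_j)(z-\beta_j)}\sim z$ and $\sqrt P=R_1\cdots R_n$. The matrices
\[
\rho_j=\Id-2e_je_j^t\Th,\qquad \tau_j=\Id-2\Th e_je_j^t
\]
are involutions with a simple eigenvalue $-1$. The corresponding eigenvectors are $e_j$ and $\Th e_j$. For $\varphi\in L^p(I)$, $p>1$, define the vector $F=(F_1,\dots,F_n)^t$ by
\begin{equation}\label{cauchy}
F_j(z)=\frac1\pi\int_{I_j}\frac{\varphi_j(y)\,dy}{y-z}.
\end{equation}
On $I_j$ we have $F_{j\pm}=\CH_j\varphi_j\pm i\varphi_j$. Hence \eqref{main} is equivalent to
\begin{equation}\label{jump}
F_-=\rho_jF_++2\psi_je_j\quad\text{on }I_j,\qquad j=1,\dots,n.
\end{equation}
The same relation then holds with $F_+$ and $F_-$ interchanged.

For the homogeneous problem it is better to work with $\Th F$. For an open set $U\subset\bar\C$, let $\CE(U)$ consist of the analytic functions $G:U\setminus I\to\C^n$ that are locally bounded in $U$, have continuous boundary values in the interior of $I$, and satisfy $G_-=\tau_jG_+$ on $U\cap I_j$. The functions $G_j/R_j$ and $G_k-\th_{kj}G_j$ have no jump on $I_j$, and their singularities at the endpoints are removable. So near $I_j$ the sections of $\CE$ are exactly the functions
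\begin{equation}\label{local}
G=a_j(z)R_j(z)\,\Th e_j+\sum_{k\ne j}a_k(z)e_k,\qquad a_1,\dots,a_n\text{ analytic}.
\end{equation}
Thus $\CE$ is a vector bundle of rank $n$ on $\bar\C$. The function $\sqrt P$ is a section of $\det\CE$ without zeros and with a pole of order $n$ at infinity, so $\deg\CE=-n$. The formula $\nabla G=G'dz$ defines a connection on $\CE$. By \eqref{local}, its only singularities are simple poles at the $2n$ endpoints, and \emph{each residue has rank one}.

\begin{lemma}\label{lem-sections}
The formula $\varphi_j=-iG_{j+}$ on $I_j$ identifies the global sections of $\CE$ with $\CW$, and the sections vanishing at infinity with $\CN$.
\end{lemma}

\begin{proof}
Let $\varphi\in L^2(I)$ and $\CH_\Th\varphi=c\in\C^n$. Put $G=\Th F-c$. Then $G_{j\pm}=\pm i\varphi_j$ on $I_j$, and $G_k-\th_{kj}G_j$ is analytic near $I_j$. The function $R_jG_j$ is locally in the Hardy class $H^2$ on both sides of $\R$, and near $I_j$ its two boundary values agree. It is therefore analytic near $I_j$. It vanishes at $\alpha_j$ and $\beta_j$ because $\varphi_j\in L^2$. So $G$ has the form \eqref{local}, and $G(\infty)=-c$.

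Conversely, let $G$ be a global section and $\varphi_j=-iG_{j+}$. Then $G-\Th F$ is bounded and has no jumps, so it equals $G(\infty)$. The relation $G_{j+}+G_{j-}=0$ on $I_j$ now gives $\CH_\Th\varphi=-G(\infty)$.
\end{proof}

\begin{lemma}\label{lem-flat}
Every $\nabla$-invariant subbundle $A\subset\CE$ satisfies $\deg A\le-\rk A$.
\end{lemma}

\begin{proof}
Over $\bar\C\setminus I$ the fibre of $A$ is a constant subspace $L\subset\C^n$, and $\tau_jL=L$ for all $j$. Let $J$ be the set of those $j$ for which $\tau_j|_L\ne\Id$. If $j\notin J$, all vectors of $L$ have zero $j$-th coordinate. Hence $\dim L\le|J|$. If $j\in J$, then $\Th e_j\in L$, and a frame of $A$ near $I_j$ consists of $R_j\Th e_j$ and a basis of $L\cap\{v_j=0\}$. So $\prod_{j\in J}R_j$ defines a section of $\det A$ without zeros and with a pole of order $|J|$ at infinity. Thus $\deg A=-|J|$.
\end{proof}

\section{Inversion formula and range conditions for an arbitrary $\Th$}\label{sec-inv}

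We first solve \eqref{main} in the space $X$ with norm $\|\varphi\|^2=\sum_j\int_{I_j}|\varphi_j|^2|R_j|\,dx$, under the side conditions
\begin{equation}\label{mass}
\int_{I_j}\varphi_j\,dx=m_j,\qquad j=1,\dots,n.
\end{equation}
Note that $L^2(I)\subset X\subset L^p(I)$ for $p<4/3$. The operator $\CH_\Th$ is bounded on $X$, since $|R_j|$ is an $A_2$ weight.

By Koebe's theorem \cite{Gol}, there is a unique conformal map $u(z)=z+O(1/z)$ of $\bar\C\setminus I$ onto the exterior $\Omega$ of $n$ disjoint closed discs $\bar D_j$. By uniqueness it commutes with complex conjugation. So $D_j$ has a real centre $c_j$, and the two sides of $I_j$ go to the two halves of $C_j=\partial D_j$. Let $r_j$ be the radius of $D_j$, and put
\[
\sigma_j(\z)=c_j+\frac{r_j^2}{\z-c_j},\qquad U_jf=(f\circ\sigma_j)\,\sigma_j'.
\]
On $C_j$ we have $\sigma_j(\z)=\bar\z$. The inverse map $x=u^{-1}$ extends across $C_j$ by reflection, and $x\circ\sigma_j=x$ near $C_j$. On $C_j$ the derivative $x'$ has simple zeros at $c_j\pm r_j$ and no others, so $|x'|\asymp|R_j\circ x|$. Therefore $\varphi\in X$ if and only if $(\varphi_j\circ x)x'\in L^2(C_j)$ for all $j$.

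Let $\mathbf H$ be the Hilbert space of $n$-tuples $\mathbf\Phi=(\Phi^{(1)},\dots,\Phi^{(n)})$, where $\Phi^{(j)}$ is a $\C^n$-valued $H^2$ function outside $D_j$ that vanishes at infinity. Define an operator $\CL$ on $\mathbf H$ by
\[
(\CL\mathbf\Phi)^{(j)}=\rho_jU_j\sum_{k\ne j}\Phi^{(k)}.
\]
Given $\psi\in X$ and $m\in\C^n$, define $\mathbf S=(S_1e_1,\dots,S_ne_n)$ by
\begin{equation}\label{seed}
S_k(\z)=-\frac2\pi\int_{I_k}\frac{\operatorname{Im}u_+(y)\;\psi_k(y)\,dy}{(\z-u_+(y))(\z-u_-(y))}-\frac{m_k}{\pi(\z-c_k)}.
\end{equation}

\begin{lemma}\label{lem-transfer}
The formula $(F\circ x)\,x'=\Phi:=\sum_j\Phi^{(j)}$ is a bijection between the solutions $\varphi\in X$ of \eqref{main}, \eqref{mass} and the solutions $\mathbf\Phi\in\mathbf H$ of $(\Id-\CL)\mathbf\Phi=\mathbf S$.
\end{lemma}

\begin{proof}
Let $\varphi\in X$. For $\z$ and $v$ near $C_j$ we have
\[
\frac{x'(\z)}{x(v)-x(\z)}=\frac1{v-\z}+\frac{\sigma_j'(\z)}{v-\sigma_j(\z)}+\text{an analytic function}.
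\]
Hence $\Phi=(F\circ x)x'$ is in the Hardy space $H^2(\Omega)$ and vanishes at infinity. By Cauchy's formula it splits uniquely as $\sum_j\Phi^{(j)}$. Conversely, for any such $\Phi$, Cauchy's formula shows that $F=(\Phi\circ u)u'$ is the Cauchy integral of its jump, and this jump lies in $X$. If $F$ satisfies \eqref{jump}, its jump on $I_j$ is a multiple of $e_j$, so $F$ has the form \eqref{cauchy}. It remains to translate \eqref{jump} and \eqref{mass}.

Put $f_j=(\psi_j\circ x)x'$, so that $U_jf_j=f_j$. Relation \eqref{jump} becomes
\begin{equation}\label{jump2}
U_j\Phi=\rho_j\Phi+2f_je_j\quad\text{on }C_j.
\end{equation}
Split $L^2(C_j)$ into the interior, middle and exterior parts, spanned by $(\z-c_j)^l$ with $l\ge0$, $l=-1$ and $l\le-2$ respectively. The involution $U_j$ exchanges the interior and exterior parts and equals $-1$ on the middle part. In particular $f_j$ has no middle part.

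Since $F_j\sim-\frac1{\pi z}\int\varphi_j$ at infinity, \eqref{mass} says that the middle part of $\Phi$ on $C_j$ is $-m_je_j/(\pi(\z-c_j))$. The middle part of \eqref{jump2} then holds automatically, because $\rho_je_j=-e_j$. The interior part of $\Phi$ is $\sum_{k\ne j}\Phi^{(k)}$. So the exterior and interior parts of \eqref{jump2} both reduce to
\[
\Phi^{(j)}_{\rm ext}=\rho_jU_j\sum_{k\ne j}\Phi^{(k)}+2f_{j,\rm ext}\,e_j.
\]
Finally, $2f_{j,\rm ext}(\z)=\frac1{\pi i}\oint_{C_j}\frac{f_j(v)\,dv}{\z-v}$ is the first term of \eqref{seed}.
\end{proof}

The terms of the Neumann series $\sum_p\CL^p\mathbf S$ are explicit. In the variable $z$ they are
\begin{equation}\label{shell}
F^{[p]}(z)=\sum_{j_1,\dots,j_p,k}\rho_{j_1}\cdots\rho_{j_p}e_k\;S_k(\gamma(z))\,\gamma'(z),\qquad \gamma=\sigma_{j_p}\circ\dots\circ\sigma_{j_1}\circ u,
\end{equation}
where consecutive indices in $j_1,\dots,j_p,k$ are different. Define $\varphi^{[p]}\in X$ by
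\[
\varphi_j^{[p]}=\tfrac1{2i}\big(F^{[p]}_{j+}-F^{[p]}_{j-}\big)\quad\text{on }I_j.
\]
For $n=1$ only $\varphi^{[0]}$ survives, and it equals \eqref{tricomi}. In general $\sum_p\varphi^{[p]}$ need not converge, and we sum it with the help of a determinant.

\begin{lemma}\label{lem-zeta}
The operator $\CL$ is of trace class. For small $t$, the entire function $Z(t)=\det(\Id-t\CL)=\sum_NZ_Nt^N$ is given by
\begin{equation}\label{zeta}
Z(t)=\exp\Big(-\sum_{p\ge2}\frac{t^p}p\sum_{j_1,\dots,j_p}\tr(\rho_{j_1}\cdots\rho_{j_p})\,\frac{q_{j_1\dots j_p}}{1-q_{j_1\dots j_p}}\Big).
\end{equation}
Here cyclically consecutive indices are different, and $q_{j_1\dots j_p}$ is the derivative of the M\"obius map $\sigma_{j_p}\circ\dots\circ\sigma_{j_1}$ at its attracting fixed point.
\end{lemma}

\begin{proof}
For $j\ne k$, restriction from the exterior of $D_k$ to $D_j$ has exponentially decaying singular values. So $\CL$ is of trace class. The diagonal blocks of $\CL^p$ are sums of the operators $f\mapsto\rho_{j_1}\cdots\rho_{j_p}(f\circ w)w'$, where $w=\sigma_{j_p}\circ\dots\circ\sigma_{j_1}$ and $j_p\ne j_1$. Such a $w$ maps the exterior of $D_{j_1}$, which is a disc on the sphere, strictly into itself. The scalar operator $f\mapsto(f\circ w)w'$ takes values in the functions that are $O(\z^{-2})$, that is, in the holomorphic differentials on this disc. In a M\"obius coordinate centred at the fixed point it is triangular on these differentials, with diagonal $q,q^2,\dots$. Its trace is therefore $q/(1-q)$. Now use $\log Z(t)=-\sum_pt^p\tr\CL^p/p$.
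\end{proof}

\begin{theorem}\label{th-inv}
For any complex matrix $\Th$ with unit diagonal, the following are equivalent:
\begin{enumerate}
\item $Z(1)\ne0$;
\item $\CW=\{0\}$, that is, $\Id-\widehat K$ is invertible;
\item the problem \eqref{main}, \eqref{mass} has exactly one solution in $X$ for all $\psi\in X$ and $m\in\C^n$.
\end{enumerate}
In this case the solution is
\begin{equation}\label{inversion}
\varphi=\frac1{Z(1)}\sum_{N=0}^\infty\ \sum_{p=0}^NZ_{N-p}\,\varphi^{[p]},
\end{equation}
and the series in $N$ converges in $X$ faster than any geometric progression.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-transfer}, $\ker(\Id-\CL)$ is isomorphic to the space of solutions in $X$ with $\psi=0$ and $m=0$. Differentiation identifies $\CW$ with the latter space. Indeed, if $f\in\CW$, then $f_j/|R_j|$ is analytic on $I_j$ by Lemma \ref{lem-sections}. So $f'\in X$, its integrals over the $I_j$ vanish, and $\CH_\Th f'=(\CH_\Th f)'=0$. Conversely, for a solution $\varphi$ with $\psi=0$ and $m=0$, the primitives $f_j=\int_{\alpha_j}^x\varphi_j$ vanish at both ends of $I_j$, and the same identity gives $f\in\CW$.

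The equivalences now follow from the Fredholm alternative for $\CL$. Since $\CL$ is of trace class, the function
\[
Z(t)(\Id-t\CL)^{-1}\mathbf S=\sum_Nt^N\sum_{p\le N}Z_{N-p}\CL^p\mathbf S
\]
is entire. Put $t=1$ and apply the bounded map $\mathbf\Phi\mapsto\varphi$.
\end{proof}

\begin{theorem}\label{th-range}
Suppose $Z(1)\ne0$. A function $\psi\in L^2(I)$ belongs to $\CH_\Th L^2(I)$ if and only if \eqref{inversion} lies in $L^2(I)$ for some $m\in\C^n$. Such an $m$ is unique, and \eqref{inversion} is then the only $L^2$ solution. If $\psi$ is H\"older continuous, the condition on $m$ is the linear system
\begin{equation}\label{range}
e_j^t\,\Th\,\Phi(c_j\pm r_j)=0,\qquad j=1,\dots,n,
\end{equation}
where $\Phi=(F\circ x)x'$ and $F$ is given by \eqref{inversion} with $F^{[p]}$ in place of $\varphi^{[p]}$. Eliminating $m$ from these $2n$ equations leaves $n$ range conditions on $\psi$.
\end{theorem}

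\begin{proof}
The first two assertions follow from Theorem \ref{th-inv}, since $L^2(I)\subset X$ and $\CN\subset\CW=\{0\}$. If $\psi$ is H\"older continuous, then so is $S_j$ up to $C_j$, while $(\CL\mathbf\Phi)^{(j)}$ is analytic across $C_j$. So $\Phi$ is H\"older continuous in $\bar\Omega$. On $I_j$ we have $i\varphi_j=e_j^t\Th F_+-\psi_j$, and $F\circ x=\Phi/x'$. Near an endpoint this gives $\varphi_j=O(|R_j|^{\epsilon-1})$ for some $\epsilon>0$ if the corresponding equation \eqref{range} holds, and $|\varphi_j|\asymp|R_j|^{-1}\notin L^2$ otherwise. The system \eqref{range} has rank $n$ in $m$, because $\CN=\{0\}$.
\end{proof}

\begin{theorem}\label{th-psd}
Let $\Th$ be Hermitian and positive semidefinite, with unit diagonal. Then $Z(1)\ne0$, and the solution of \eqref{main}, \eqref{mass} is $\varphi=\sum_{p\ge0}\varphi^{[p]}$. The series converges in $X$ at a geometric rate, and absolutely as a sum over all the words in \eqref{shell}.
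\end{theorem}

\begin{proof}
Each $\rho_j$ preserves the seminorm $|v|_\Th=(v^*\Th v)^{1/2}$, and $\|\rho_jv-v\|=2|(\Th v)_j|\le2|v|_\Th$. Hence $\|\rho_{j_1}\cdots\rho_{j_p}\|\le C(1+p)$.

Let $w=\sigma_{j_p}\circ\dots\circ\sigma_{j_1}$ be a reduced word. Its pole lies in a compact subset of $D_{j_1}$ that does not depend on $w$. So for some $a_w>0$ we have $|w'(\z)|\asymp a_w(1+|\z|)^{-2}$ outside $D_{j_1}$, with constants independent of $w$. The interval $J_w=w(\bar\R\setminus D_{j_1})$ therefore has length $\asymp a_w$. It contains the disjoint intervals $J_{w\sigma_k}=w(\R\cap\bar D_k)$, $k\ne j_1$. What is left of it contains $w(\R\cap\Omega)$, whose length is also $\asymp a_w$. Thus $\sum_{k\ne j_1}|J_{w\sigma_k}|\le\lambda|J_w|$ with a fixed $\lambda<1$, and the sum of $a_w$ over the words of length $p$ is $O(\lambda^p)$.

The contribution of $w$ to $\CL^p$ has norm at most $C(1+p)a_w$. So $\|\CL^p\|\le C(1+p)\lambda^p$, and the Neumann series converges as claimed.
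\end{proof}

\begin{remark}\rm
For fixed intervals, $Z(1)$ is an entire function of the entries of $\Th$, and it is not identically zero by Theorem \ref{th-psd}. On its zero set \eqref{inversion} does not apply. There the map $\varphi\mapsto(\psi,m)$ is still Fredholm of index zero, being a compact perturbation of the case $\Th=\Id$. So exactly $\dim\CW$ solvability conditions and $\dim\CW$ free parameters appear. The next two sections show how large this number can be.
\end{remark}

\section{Upper bound on the non-uniqueness of solution to \eqref{main}}\label{sec-upper}

\begin{theorem}\label{th-upper}
For any complex matrix $\Th$ with nonzero diagonal entries and any $n$ disjoint intervals,
\[
\dim\CN\le\Big\lfloor\frac{(n-1)^2}4\Big\rfloor,\qquad\dim\CW\le\Big\lfloor\frac{n^2}4\Big\rfloor .
\]
\end{theorem}

\begin{proof}
By the Birkhoff--Grothendieck theorem, $E:=\CE\otimes\CO(1)=\bigoplus_i\CO(\kappa_i)$, and $\sum\kappa_i=0$. The $\kappa_i$ are the partial indices of the RHP, up to normalization. We identify subbundles of $E$ with subbundles of $\CE$, and with subspaces of the $\C(z)$-vector space of meromorphic sections, on which $\partial=d/dz$ acts. \emph{All degrees in this proof are computed in $E$.} So, by Lemma \ref{lem-flat}, invariant subbundles have degree at most $0$.

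Put $A_0=\bigoplus_{\kappa_i>0}\CO(\kappa_i)$. By Lemma \ref{lem-sections},
\begin{equation}\label{dims}
\dim\CW=\deg A_0,\qquad\dim\CN=\deg A_0-\rk A_0 .
\end{equation}
We may assume $A_0\ne0$. Then $\deg A_0>0$, so $A_0$ is not invariant.

\emph{Step 1: a filtration.} Define subbundles $A_i$, $i\in\mathbb Z$, by
\[
A_{i+1}=A_i+\partial A_i\quad(i\ge0),\qquad A_{i-1}=\{a\in A_i:\ \partial a\in A_i\}\quad(i\le0).
\]
Then $\partial A_i\subset A_{i+1}$ for all $i$, and the sequence stabilizes at invariant subbundles $A_{\pm\infty}$. Put $B_i=A_i/A_{i-1}$. The connection induces linear maps
\[
\phi_i:B_i\to B_{i+1}\otimes\CO(-2),
\]
where $\CO(-2)$ is the canonical bundle, with at most simple poles at the endpoints. At a generic point $\phi_i$ is injective for $i\le0$ and surjective for $i\ge0$. In particular $\rk B_0=\rk B_1\ge1$.

Let $N_i$ be the number of poles of $\phi_i$. At an endpoint, the residue of $\phi_i$ is induced by the residue of $\nabla$, whose image is a line. It can be nonzero only if this line lies in the fibre of $A_{i+1}$ but not in that of $A_i$. This happens for at most one $i$, so
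\begin{equation}\label{poles}
\sum_{i\in\mathbb Z}N_i\le2n .
\end{equation}

\emph{Step 2: degrees.} Suppose $\phi_i$ is generically injective on a subbundle $V\subset B_i$ of rank $r$. Let $V'\subset B_{i+1}$ be the subbundle generated by the image. The residues have rank at most one, so the determinant of $\phi_i:V\to V'\otimes\CO(-2)$ has at most $N_i$ poles, all simple. Therefore
\begin{equation}\label{step}
\deg V\le\deg V'-2r+N_i .
\end{equation}
The same holds for the transposed maps $\phi_i^t:B_{i+1}^*\to B_i^*\otimes\CO(-2)$, which are generically injective for $i\ge0$. Put
\[
Y=\deg B_0+\sum_{i<0}N_i,\qquad Y'=\deg B_1^*+\sum_{i>0}N_i .
\]
Inequality \eqref{step} for $\phi_0$, together with \eqref{poles}, gives
\begin{equation}\label{YY}
Y+Y'\le2n-2 .
\end{equation}

The bundles $A_0$ and $(E/A_0)^*$ are generated by global sections. So are their quotients $B_0$ and $B_1^*$, and so all quotients of $B_0$ and $B_1^*$ have nonnegative degree. Hence $Y,Y'\ge0$, and no subbundle of $B_0$ or of $B_1^*$ has larger degree than the bundle itself.

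Now let $i\ge0$. Carry $B_{-i}$ into $B_0$ by $\phi_{-i},\dots,\phi_{-1}$, and carry $B_{1+i}^*$ into $B_1^*$ by $\phi_i^t,\dots,\phi_1^t$. Applying \eqref{step} at each stage, we get
\[
\deg B_{-i}\le Y-2i\quad\text{if }B_{-i}\ne0,\qquad\deg B_{1+i}^*\le Y'-2i\quad\text{if }B_{1+i}\ne0 .
\]

\emph{Step 3: summation.} We have
\[
\deg A_0=\deg A_{-\infty}+\sum_{i\ge0}\deg B_{-i}=\deg A_{+\infty}+\sum_{i\ge0}\deg B_{1+i}^*,
\]
and $\deg A_{\pm\infty}\le0$. For an integer $M\ge0$, $\sum_{i\ge0}\max(M-1-2i,0)=\lfloor M^2/4\rfloor$. Each nonzero $B_{-i}$ contributes at least $1$ to $\rk A_0$. So \eqref{dims} yields
\[
\dim\CW\le\Big\lfloor\frac{(Y+1)^2}4\Big\rfloor,\qquad\dim\CN\le\Big\lfloor\frac{Y^2}4\Big\rfloor,\qquad\dim\CW\le\Big\lfloor\frac{(Y'+1)^2}4\Big\rfloor .
\]
If $Y\le n-1$, the first two inequalities prove the theorem. Otherwise $Y'\le n-2$ by \eqref{YY}, and the third gives $\dim\CN\le\dim\CW\le\lfloor(n-1)^2/4\rfloor$.
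\end{proof}

\section{Symmetric matrices $\Th$ that attain the bound}\label{sec-lower}

Fix $n\ge2$ and an integer $d$ with $1\le d\le n/2$. We first show that one sufficiently degenerate section of $\CE$ generates many others.

\begin{lemma}\label{lem-jets}
Let $G\ne0$ be a global section of $\CE$. Suppose that $G=O(z^{2d-n})$ at infinity and that $G_j/R_j^{2d-1}$ is analytic near $I_j$ for each $j$. Then $\dim\CW\ge d(n-d)$ and $\dim\CN\ge d(n-d-1)$.
\end{lemma}

\begin{proof}
By \eqref{local}, the derivatives $G,G',\dots,G^{(d-1)}$ are global sections of $\CE$. They are linearly independent over $\C(z)$. Otherwise $G,\dots,G^{(l-1)}$ would span an invariant subbundle $A$ of rank $l$ for some $l\ge1$. Their exterior product would be a nonzero holomorphic section of $\det A$, contrary to Lemma \ref{lem-flat}.

Put $k=n-2d$. For $0\le a<d$ and $0\le b\le k+2a$, define
\[
G_{ab}=z^b\partial^aG\quad(b<a),\qquad G_{ab}=z^{b-a}\prod_{i=0}^{a-1}(z\partial+k+i)\,G\quad(b\ge a).
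\]
At infinity, $G_{ab}=O(1/z)$ in the first case and $G_{ab}=O(z^{b-k-2a})$ in the second. So every $G_{ab}$ is a global section, and it vanishes at infinity when $b<k+2a$. These sections are linearly independent over $\C$, because $G_{ab}$ equals $z^bG^{(a)}$ plus a polynomial combination of lower derivatives. There are $d(k+d)=d(n-d)$ of them, and $d$ of them have $b=k+2a$. Now apply Lemma \ref{lem-sections}.
\end{proof}

We will construct $G$ and $\Th$ together. Let $v_j$ be a positive continuous function on $I_j$, and put $g_j=|R_j|^{2d-1}v_j$. Define
\begin{equation}\label{heine}
h_j(z)=\int\frac{\Delta(y)}{\prod_{k\ne j}(y_k-z)}\ \prod_{k\ne j}\frac{g_k(y_k)\,dy_k}{|R_j(y_k)|^{2d-1}} .
\end{equation}
The integration is over $y_k\in I_k$, $k\ne j$, and $\Delta(y)>0$ is the Vandermonde determinant of these $n-1$ variables. The function $h_j$ is analytic near $I_j$, has sign $(-1)^{j-1}$ on $I_j$, and is $O(z^{1-n})$ at infinity. We call $v=(v_1,\dots,v_n)$ \emph{balanced} if $h_j=\eta_jv_j$ on $I_j$ for some constants $\eta_j$.

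\begin{lemma}\label{lem-balanced}
A balanced $v$ determines a real matrix $\Th$ with unit diagonal, whose other entries have sign $(-1)^{d+j+k}$. It also determines a section $G$ that satisfies the hypotheses of Lemma \ref{lem-jets}, with $G_{j\pm}=\pm ig_j$ on $I_j$.
\end{lemma}

\begin{proof}
Expanding \eqref{heine} in partial fractions gives
\[
h_j(z)=\sum_{k\ne j}\lambda_{jk}\int_{I_k}\frac{g_k(y)\,dy}{R_j(y)^{2d-1}(y-z)},\qquad\lambda_{jk}=(-1)^k\int\Delta(y)\prod_{l\ne j,k}\frac{g_l(y_l)\,dy_l}{|R_j(y_l)|^{2d-1}},
\]
where $\Delta$ now involves the $n-2$ variables $y_l$, $l\ne j,k$. Put
\begin{equation}\label{theta}
G_j=(-1)^{d-1}\eta_j^{-1}R_j^{2d-1}h_j,\qquad\th_{jk}=(-1)^{d-1}\pi\lambda_{jk}/\eta_j\quad(k\ne j).
\end{equation}
Then $G_{j\pm}=\pm ig_j$ on $I_j$, and $G_{j+}-G_{j-}=2i\th_{jk}g_k$ on $I_k$. This says that $G_-=\tau_kG_+$ on $I_k$. The function $G$ is bounded, because $g_k$ is H\"older continuous and vanishes at the endpoints. The remaining properties are read off from \eqref{theta}.
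\end{proof}

We want a balanced $v$ for which
\begin{equation}\label{cyc}
\th_{jk}\th_{kl}\th_{lj}=\th_{kj}\th_{lk}\th_{jl}\qquad\text{for all }j,k,l.
\end{equation}
In that case the numbers $\epsilon_k=\th_{1k}/\th_{k1}$ are positive and $\epsilon_j\th_{jk}=\epsilon_k\th_{kj}$. The matrix with entries $(\epsilon_j/\epsilon_k)^{1/2}\th_{jk}$ is then symmetric with unit diagonal, and it has the same $\dim\CN$ and $\dim\CW$ as $\Th$.

To find such a $v$ we shrink the intervals. Let $\xi_j$ be the midpoint and $\ell_j$ the half-length of $I_j$, and put $I_j(t)=\{\xi_j+t\ell_js:\ |s|\le1\}$.

\begin{lemma}\label{lem-small}
If $t>0$ is small enough, then \eqref{cyc} holds for every balanced $v$ on the intervals $I_j(t)$.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be polynomials of degree at most $n-2$. The function $qG$ has the jump $2iqg_k\Th e_k$ on $I_k(t)$ and is $O(z^{2d-2})$. So it differs from $\Th F$, with $F$ built from $\varphi=qg$, by a polynomial of degree at most $2d-2$. Consequently $\CH_\Th(qg)$ is such a polynomial on each $I_j(t)$. Differentiate it $d-1$ times, multiply by $(pg_j)^{(d)}$ and integrate. The result is zero, since $pg_j$ and its first $d-1$ derivatives vanish at the endpoints. Thus
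\[
\sum_k\th_{jk}E_{jk}(p,q)=0,\qquad E_{jk}(p,q)=\iint(pg_j)^{(d)}(x)\,(qg_k)^{(d)}(y)\ln|x-y|\,dx\,dy .
\]
Choose nonzero $\epsilon_j$ with $\epsilon_j\th_{j,j+1}=\epsilon_{j+1}\th_{j+1,j}$. Since $E_{jk}(p,q)=E_{kj}(q,p)$, we get
\[
\sum_{j\ne k}(\epsilon_j\th_{jk}-\epsilon_k\th_{kj})E_{jk}(p,q)=0.
\]
Put $M_{jk}=(\epsilon_j\th_{jk}-\epsilon_k\th_{kj})\int g_j\int g_k$, and let $\mu_j$ be the probability measure proportional to $g_j\,dx$. The matrix $M$ is antisymmetric, and $M_{j,j+1}=0$. Integration by parts gives
\begin{equation}\label{linsys}
\sum_{j\ne k}M_{jk}\iint\frac{p(x)q(y)}{(x-y)^{2d}}\,d\mu_j(x)\,d\mu_k(y)=0\qquad\text{for all }p,q.
\end{equation}

As $t\to0$, the integrals tend to $p(\xi_j)q(\xi_k)(\xi_j-\xi_k)^{-2d}$, uniformly in the measures. The vectors $(p(\xi_j))_j$ fill the hyperplane orthogonal to the vector $b$ with $b_j=\prod_{k\ne j}(\xi_j-\xi_k)^{-1}\ne0$. So a solution of the limiting system has the form $M_{jk}(\xi_j-\xi_k)^{-2d}=b_ja_k-a_jb_k$. The conditions $M_{j,j+1}=0$ force $a$ to be proportional to $b$, so $M=0$. Injectivity of a linear map is an open condition. Hence \eqref{linsys} implies $M=0$ for all small $t$, and \eqref{cyc} follows.
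\end{proof}

To return to $t=1$ we use the structure theorem behind Dancer's method, see \cite{Da} and \cite[Chapters 7--9]{BT}. \emph{Let $\CT(t,v)$ be a real-analytic map from an open subset of $\R\times\mathcal B$ to a Banach space $\mathcal B$, with $D_v\CT$ compact. Let $\mathcal C$ be the closure of the set of solutions of $v=\CT(t,v)$ at which $\Id-D_v\CT$ is invertible. Then, near each of its points, $\mathcal C$ is a finite union of injectively parametrized real-analytic arcs that pass through this point and have no other point in common.} Indeed, the Lyapunov--Schmidt reduction leaves $r$ analytic equations in $r+1$ unknowns. The nondegenerate solutions lie on the one-dimensional irreducible components of the complexified zero set. By the Puiseux parametrization, the real points of such a component form either a single point or an arc through it.

\begin{theorem}\label{th-lower}
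For any $n\ge2$ disjoint intervals and any integer $1\le d\le n/2$, there is a real symmetric matrix $\Th$ with unit diagonal such that
\[
\dim\CW\ge d(n-d),\qquad\dim\CN\ge d(n-d-1).
\]
For $d=\lfloor n/2\rfloor$ both inequalities of Theorem \ref{th-upper} become equalities.
\end{theorem}

\begin{proof}
Regard $v_j$ as a function of $s\in[-1,1]$, normalized by $v_j(0)=1$. It is balanced on the intervals $I_j(t)$ exactly when $v=\CT(t,v)$, where
\[
\CT_j(t,v)(s)=h_j(\xi_j+t\ell_js)/h_j(\xi_j).
\]
Substitute $y_k=\xi_k+t\ell_ks_k$ in \eqref{heine}. The powers of $t$ cancel in the quotient. So $\CT$ is real-analytic for $t$ in a neighbourhood of $[0,1]$ and $v$ in the open cone of positive elements of $\mathcal B=C[-1,1]^n$. The derivative $D_v\CT$ is compact, since it maps $\mathcal B$ boundedly into $C^1[-1,1]^n$.

The function $\CT_j(t,v)$ is an average, with respect to a probability measure, of the functions
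\[
s\mapsto\prod_{k\ne j}\frac{y_k-\xi_j}{y_k-\xi_j-t\ell_js}.
\]
For $0\le t\le1$ these are uniformly Lipschitz and uniformly bounded away from $0$ and $\infty$. Hence the fixed points with $0\le t\le1$ form a compact set. Moreover $\CT(0,v)\equiv1$. By compactness and the implicit function theorem, for small $t$ there is exactly one fixed point, and it is nondegenerate. Fix $t_0>0$ so small that this statement and Lemma \ref{lem-small} hold for $t\le2t_0$.

By the structure theorem, $\mathcal C\cap\{t_0\le t\le1\}$ is a finite graph with analytic edges. Here we use that $t$ is not constant on any arc of $\mathcal C$, because nondegenerate points are dense in it. For $t>0$ the entries \eqref{theta} are analytic functions of $(t,v)$. So along each arc the identities \eqref{cyc} hold either everywhere or only at isolated points.

Consider the subgraph formed by the edges on which they hold everywhere. Each of its vertices with $t_0<t<1$ has even degree, since an arc through the vertex contributes both of its halves or neither. It has exactly one vertex with $t=t_0$, and this vertex has degree one. A finite graph has an even number of vertices of odd degree, so the subgraph has a vertex with $t=1$. This vertex is a balanced $v$ on the given intervals that satisfies \eqref{cyc}. Lemmas \ref{lem-balanced} and \ref{lem-jets} give the two inequalities.

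For $d=\lfloor n/2\rfloor$ we have $d(n-d)=\lfloor n^2/4\rfloor$ and $d(n-d-1)=\lfloor(n-1)^2/4\rfloor$.
\end{proof}

\section{Matrices $\Th$ with zeros on the diagonal}\label{sec-other}

Now let $\Th$ be completely arbitrary. As in \cite[Section 5]{KBT}, a zero on the diagonal propagates by analytic continuation. Draw an arrow $j\to k$ if $j\ne k$ and $\th_{jk}\ne0$. Let $J_0=\{j:\th_{jj}=0\}$, and let $J$ be the set of indices that can be reached from $J_0$ by a path of at least one arrow.

\begin{corollary}
If $J_0\subset J$, then $\dim\CN\le\lfloor(n-1)^2/4\rfloor$. Otherwise $\CN$ is infinite-dimensional.
\end{corollary}

\begin{proof}
Let $\varphi\in\CN$, and suppose $\th_{jj}\varphi_j=0$. Then $\sum_{k\ne j}\th_{jk}F_k$ vanishes on $I_j$, hence identically. So $\varphi_k=0$ whenever $j\to k$. It follows that $\varphi_k=0$ for all $k\in J$, and the equations with index in $J\cup J_0$ then hold automatically.

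Let $J'$ be the set of remaining indices. If $J_0\subset J$, we are left with the system for the principal submatrix on $J'$, and Theorem \ref{th-upper} applies. Otherwise there is an extra unknown $\varphi_l$ with $l\in J_0\setminus J$. Modulo constants, the remaining equations read $(\Id-\widehat K)\varphi_{J'}=K'\varphi_l$ with $\widehat K$ and $K'$ compact. This system has an infinite-dimensional space of solutions, and the vanishing of the constants imposes only finitely many conditions.
\end{proof}

\section{The case of three intervals}\label{sec-three}

We begin with an explicit example, valid for all $n\ge3$, built from the discs of Section \ref{sec-inv}.

\begin{proposition}\label{prop-ex}
For any $n\ge3$ disjoint intervals, put
\begin{equation}\label{gram}
\th_{jk}=\frac{r_j^2+r_k^2-(c_j-c_k)^2}{2r_jr_k},\qquad Q_j(\z)=\frac{(\z-c_j)^2-r_j^2}{r_j}.
\end{equation}
For every polynomial $p$ of degree at most $n-3$, the functions
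\[
G_j(z)=\frac{p(z)\,Q_j(u(z))}{u'(z)\sqrt{P(z)}}
\]
form a section of $\CE$ that vanishes at infinity. In particular $\dim\CN\ge n-2$.
\end{proposition}

\begin{proof}
Direct computation gives $Q_k(\sigma_j(\z))/\sigma_j'(\z)=2\th_{kj}Q_j(\z)-Q_k(\z)$. On $I_j$ we have $u_-=\sigma_j\circ u_+$, and $\sqrt P$ changes sign. Hence $G_-=\tau_jG_+$. The product $u'\sqrt P$ has nonzero limits at the endpoints, and $G=O(1/z)$ at infinity.
\end{proof}

For $j\ne k$ the entry \eqref{gram} equals $-\cosh d_{jk}$, where $d_{jk}$ is the distance between the geodesics $C_j$ and $C_k$ in the hyperbolic upper half-plane. For $n=3$ this example accounts for every symmetric matrix for which uniqueness can fail.

\begin{theorem}\label{th-three}
Let $\Th$ be a real symmetric $3\times3$ matrix with nonzero diagonal entries. There exist three disjoint intervals for which $\CN\ne\{0\}$ if and only if
\begin{equation}\label{three}
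\frac{\th_{jk}^2}{\th_{jj}\th_{kk}}>1\quad\text{for all }j\ne k,\qquad\text{and}\qquad\frac{\th_{12}\th_{23}\th_{13}}{\th_{11}\th_{22}\th_{33}}<0 .
\end{equation}
\end{theorem}

\begin{proof}
Assume \eqref{three}. Replacing $\Th$ by $\pm D\Th D$ with $D$ real and diagonal, we may suppose that $\th_{jj}=1$ and $\th_{jk}=-\cosh d_{jk}$ with $d_{jk}>0$. There is a right-angled hyperbolic hexagon with alternate sides $d_{12},d_{23},d_{13}$. Extend its other three sides to geodesics. After an isometry, these are the upper halves of three circles that bound disjoint discs centred on $\R$, in the order $1,2,3$. The horizontal slit map \cite{Gol} of the exterior of these discs commutes with conjugation, so its slits are three real intervals. Proposition \ref{prop-ex} applies to them.

Conversely, let $\varphi\in\CN$ be real and nonzero, and let $F$ be given by \eqref{cauchy}. We do not normalize the diagonal here. Put $\langle v,v'\rangle=v^t\Th v'$, and let $\rho_j$ be the reflection in $e_j$ for this form. Then $\overline{F_+}=F_-=\rho_jF_+$ on $I_j$. By Lemma \ref{lem-sections}, near $I_j$ we can write
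\[
F=a(z)+b(z)R_j(z)e_j,\qquad a,b\text{ analytic},\quad\langle a,e_j\rangle=0.
\]

\emph{Step 1: $F$ is an immersed curve on a conic.} No $\varphi_j$ vanishes identically, by Theorem \ref{th-upper} for $n=2$. So $F_1,F_2,F_3$ are linearly independent, and their Wronskian $W$ is not identically zero. It changes sign across each $I_j$. It is $O(|R_j|^{-3})$ near $I_j$ and $O(z^{-9})$ at infinity. Hence $WP^{3/2}$ is a nonzero constant. It follows that the projective curve $\omega=[F]$ is an immersion at every point, including infinity. At an endpoint $e$ it follows that $a(e)\ne0$ and $b(e)\ne0$, so $\omega$ is an immersion there in the variable $\sqrt{z-e}$.

The function $\langle F,F\rangle$ has no jumps, is bounded and vanishes at infinity. So it is zero, and $\omega$ lies on the conic $\langle v,v\rangle=0$. This conic is nondegenerate, since $\omega$ does not lie on a line. It has real points, since $F$ is real on the three gaps, that is, on the components of $\bar\R\setminus I$. Replacing $\Th$ by $-\Th$ if necessary, we may assume that the signature is $(2,1)$. The real null vector $a(\alpha_j)$ is orthogonal to $e_j$, so $\th_{jj}>0$.

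The conic is a Riemann sphere. Its real points form a circle $\Gamma_0$, which bounds two hyperbolic planes. The fixed points of $v\mapsto\overline{\rho_jv}$ form a circle $\Gamma_j$ orthogonal to $\Gamma_0$, whose halves are the geodesics with normal vector $e_j$. Restrict $\omega$ to the closed upper half-plane, including infinity. It maps the gaps into $\Gamma_0$ and $I_j$ into $\Gamma_j$.

\emph{Step 2: a piece that meets all three intervals.} The set $\Sigma=\omega^{-1}(\Gamma_0)$ is a disjoint union of the three closed gaps, finitely many arcs with both ends in the interior of $I$, and finitely many closed curves. The arcs cut the half-plane into faces, whose adjacency graph is a tree. The faces that meet $I_j$ form a subtree. Any two of these three subtrees intersect, at the face containing the gap between the two intervals. Pairwise intersecting subtrees of a tree have a common vertex. So some component $V$ of the complement of $\Sigma$ meets $I_1$, $I_2$ and $I_3$.

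\emph{Step 3: hyperbolic geometry.} Pull back the hyperbolic metric to $V$ by $\omega$. This makes $V$ a complete surface with geodesic boundary $V\cap I$. Any two points of $V$ are joined by a shortest path, and $\omega$ maps this path to a geodesic segment of the same length. So $\omega$ is an isometry of $V$ onto a convex set. The boundary of this set contains one half of each $\Gamma_j$, and these three geodesics are disjoint.

No two of them share an ideal endpoint. Indeed, $\omega$ is locally conformal at the ends of each component of $V\cap I$, so $\omega(V)$ contains a full right-angled sector there rather than a cusp. Thus the three geodesics are at positive distances $d_{jk}$ from each other and bound a common region. Their outward unit normals are $\pm e_j/\sqrt{\th_{jj}}$, and the product of any two of these is $-\cosh d_{jk}<-1$. This gives \eqref{three}.
\end{proof}

\end{document}
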